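# Feedback Improves the High-Rate Reliability Function of Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback does not improve the reliability function of a discrete memoryless channel above the critical rate. We show that the quantum analogue of this statement is false, even when unlimited entanglement is available with and without feedback. We study channels that weakly measure their input and deliver both the measured system and the measurement record. For a class of them, we determine the reliability function with feedback on an interval of rates ending at capacity. It has a single-letter form, and it strictly exceeds the entanglement-assisted reliability function without feedback. The class contains the qubit amplitude damping channel with heralded decay, for every decay probability in $(0,1)$. For a second channel the same conclusions hold at all rates between the critical rate and capacity. The lower bound uses a block-Markov scheme in which the joint type of one block selects, in superposition, the entangled state for the next. The upper bounds apply Haroutunian's change of measure to one side of the density matrix only.

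## I. Introduction

We ask whether feedback can make the error probability of a quantum channel decay faster at rates just below capacity. For a discrete memoryless channel (DMC) it cannot. Feedback leaves the capacity unchanged [1], and the sphere-packing bound survives it. Dobrushin [2] proved the latter for symmetric channels, and Haroutunian [3] gave a weaker bound for all DMCs. Augustin [4] sketched a general proof, which Nakiboğlu [5] completed. The reliability functions with and without feedback therefore agree above the critical rate.

A quantum feedback link can distribute entanglement, so the natural comparison is with entanglement-assisted codes [6]. In this comparison feedback changes neither the capacity, as Bowen [7] showed, nor the strong converse exponent, as Cooney, Mosonyi and Wilde [8] showed. To our knowledge the corresponding question for the error exponent has remained open. We show that here feedback does help.

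Our channels are indexed by a stochastic matrix $W:\mathcal X\to\mathcal Y$ between finite sets:
$$
\mathcal N_W(\omega)=\sum_y K_y\,\omega\,K_y^\dagger\otimes|y\rangle\langle y|,\qquad K_y=\sum_x\sqrt{W(y|x)}\,|x\rangle\langle x|. \tag{1}
$$
We call $\mathcal N_W$ a *monitored channel* and $y$ its *record*. Its entanglement-assisted capacity is
$$
C=\max_{P_X}\,\{H(X)+H(X|Y)\},\qquad (X,Y)\sim P_X\times W. \tag{2}
$$
This follows from [6], because concavity and phase covariance reduce the optimization to diagonal inputs.

### A. Main Contributions

Let $E_{\rm fb}(R)$ and $E_{\rm ea}(R)$ be the entanglement-assisted reliability functions with and without feedback. Define
$$
C_\rho=2\log\max_{q}\sum_x e^{-D_{1+\rho}(W_x\|q)/2},\qquad E_*(R)=\sup_{\rho\ge0}\rho\,(C_\rho-R), \tag{3}
$$
where $W_x=W(\cdot|x)$ and $D_{1+\rho}$ is the classical Rényi divergence. Under a simple condition on $W$, we prove that
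$$
E_{\rm ea}(R)<E_{\rm fb}(R)=E_*(R) \tag{4}
$$
for all $R$ in an interval $(R_0,C)$. The proof has three parts.

First, we achieve $E_*(R)$ with feedback. The receiver prepares the entangled states that the sender uses. It switches between two input distributions according to the joint types of the earlier blocks, and it never measures these types.

Second, we prove that no code with quantum feedback beats $E_*(R)$. The inner product of two purified executions of the code, one over $W$ and one over a dummy channel, is made exactly equal to one. This replaces the likelihood ratio in Haroutunian's argument.

Third, we prove that codes without feedback fall strictly short of $E_*(R)$. This allows arbitrary entanglement across channel uses and assumes no additivity property.

### B. Related Work

Our starting point is Tan's analysis of the relay channel [9]. It combines block-Markov coding [10] over a fixed number of blocks with a test channel chosen separately for each realized conditional type. Its converse uses Haroutunian's change of measure, in the form developed by Palaiyanur [11]. We carry both devices over to a quantum feedback loop, in which the receiver makes the type-dependent choice.

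Without feedback, the reliability function of a classical-quantum channel is known above the critical rate [12]–[14]. Cheng and Liu [15] give random coding exponents for entanglement-assisted codes over general channels, and Oufkir, Tomamichel and Berta [16] treat non-signaling assistance. Wilde [17] finds the exponent of the quantum erasure channel with classical feedback, and there feedback gives no gain above a critical rate. Duan, Severini and Winter [18] bound the zero-error capacity with quantum feedback by minimizing over dummy quantum channels. Adaptivity is known to help in discriminating two quantum channels [19], [20], but those examples are not coding theorems.

We borrow several further tools. Our code is position-based [21], and its analysis yields a pure-state bound of the Burnashev–Holevo kind [22]. Lemma 4 is a relative of the meta-converse [23] and of the Nussbaum–Szkoła bound [24]. Retuning the dummy channel from block to block follows Augustin [4], [5], with a steering argument in the spirit of Blackwell [25].

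### C. Structure of Paper

Section II contains the definitions and the properties of (3). Sections III–V give the three bounds. In each, the theorem is followed by remarks and then by its proof. Section VI combines them into (4), Section VII treats amplitude damping, and Section VIII lists open questions.

## II. Preliminaries

### A. General Notation

Logarithms are natural, and sequences are written in boldface. For a distribution $P$ and a stochastic matrix $V$, the joint distribution is $P\times V$ and the output distribution is $PV$. We assume that every $y$ has $W(y|x)>0$ for some $x$. All joint distributions, dummy channels and sums over pairs $(x,y)$ are restricted to pairs with $W(y|x)>0$.

For a joint distribution $Q$ of $(X,Y)$, define
$$
\begin{aligned}
d(Q)&=D(Q_{Y|X}\|W|Q_X),\\
r(Q)&=H(X)+H(X|Y)+d(Q)=2H(X)-H(Y)-\mathbb E_Q\log W(Y|X),\\
\varphi(Q)&=r(Q)-2d(Q)=H(Y)+2H(X|Y)+\mathbb E_Q\log W(Y|X).
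\end{aligned}
$$
These functions are continuous on a compact set. For fixed $Q_X$, both $d$ and $r$ are convex in $Q_{Y|X}$.

### B. The Method of Types

We write $\mathcal T_Q$ for the type class of $Q$. There are at most $(n+1)^{|\mathcal X||\mathcal Y|}$ joint types of length $n$. The $o(n)$ terms below are uniform in the types.

**Lemma 1.** *Let $Q$ be a joint type with marginals $P$ and $\nu$, and let $\mathbf x\in\mathcal T_P$.*

1. *The shell $\{\mathbf y:(\mathbf x,\mathbf y)\in\mathcal T_Q\}$ has $e^{nH(Y|X)+o(n)}$ elements. On it, $W^n(\mathbf y|\mathbf x)=e^{-n(H(Y|X)+d(Q))}$.*
2. *For every type $\nu'$, $W^n(\mathcal T_{\nu'}|\mathbf x)\le e^{-nD(\nu'\|PW)+o(n)}$.*
3. $\displaystyle\sum_{\mathbf y}\Big(\sum_{\mathbf x':(\mathbf x',\mathbf y)\in\mathcal T_Q}\sqrt{W^n(\mathbf y|\mathbf x')}\Big)^2\le e^{n\varphi(Q)}$.

Items 1 and 2 are standard [26, Ch. 2]. In item 3, at most $e^{nH(Y)}$ sequences $\mathbf y$ contribute, each has at most $e^{nH(X|Y)}$ partners, and $W^n=e^{n\mathbb E_Q\log W}$ on $\mathcal T_Q$.

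### C. Codes and Definition of the Reliability Functions

**Definition 1.** An $(n,M)$ *feedback code* starts from a shared state that does not depend on the uniform message $m\in\{1,\dots,M\}$. Before each of the $n$ channel uses, the receiver applies a quantum operation to everything it holds and sends a quantum system noiselessly to the sender. The sender then applies an operation that depends on $m$ and produces the channel input. After the last use, the receiver measures a POVM $\{T_m\}$. All systems may have arbitrary finite dimension. An *entanglement-assisted code* is the special case in which nothing is sent back.

**Definition 2.** Let $\varepsilon_n(R)$ be the infimum of the average error probability of $(n,\lceil e^{nR}\rceil)$ feedback codes. Then $E_{\rm fb}(R)=\limsup_n-\frac1n\log\varepsilon_n(R)$. We define $E_{\rm ea}(R)$ in the same way from entanglement-assisted codes.

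By teleportation, $E_{\rm fb}$ is unchanged if the feedback link is classical.

### D. Properties of the Exponent

For $\rho>0$, $D_{1+\rho}(W_x\|q)=\frac1\rho\log\sum_yW(y|x)^{1+\rho}q(y)^{-\rho}$, and $D_1$ is the relative entropy. Put
$$
\mu_x(\rho,q)=e^{-D_{1+\rho}(W_x\|q)},\qquad G(\rho,q)=\sum_x\sqrt{\mu_x(\rho,q)},\qquad E_0(\rho)=\rho\,C_\rho .
$$
Given a maximizer $q_\rho$ of $G(\rho,\cdot)$, define
$$
P_\rho(x)=\frac{\sqrt{\mu_x(\rho,q_\rho)}}{G(\rho,q_\rho)},\qquad
\iota_\rho(x,y)=\log\frac{q_\rho(y)}{P_\rho(x)^2W(y|x)},\qquad
V_\rho(y|x)=W(y|x)\,e^{E_0(\rho)-\rho\iota_\rho(x,y)}, \tag{5}
$$
and $Q_\rho=P_\rho\times V_\rho$. We also use
$$
\Lambda(\rho,P,q)=\sum_{x,y}P(x)^{1+2\rho}W(y|x)^{1+\rho}q(y)^{-\rho}.
$$

**Lemma 2.** *The following hold for $\rho\ge0$.*

1. *The maximizer $q_\rho$ is unique and has full support. The matrix $V_\rho$ is stochastic and $P_\rho V_\rho=q_\rho$. No other $q$ of full support satisfies the analogous fixed-point equation.*
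2. *$q_\rho$, $P_\rho$ and $C_\rho$ are smooth in $\rho$, and $C_\rho$ is nonincreasing with $C_0=C$. Under $P_0\times W$, we have $\mathbb E[\iota_0|X]=C$ and $E_0''(0)=-\operatorname{Var}\iota_0$.*
3. *$\Lambda(\rho,P_\rho,q_\rho)=e^{-E_0(\rho)}$, and at this point $\partial\Lambda/\partial P(x)$ does not depend on $x$. Moreover $E_0'(\rho)=r(Q_\rho)$ and $E_0(\rho)=d(Q_\rho)+\rho\,r(Q_\rho)$.*
4. *For every $P$, $\ d(P\times V_\rho)+\rho\,r(P\times V_\rho)\le E_0(\rho)-\rho D(P\|P_\rho)$.*
5. *Let $\lambda_\rho=(1+2\rho)\iota_\rho-2E_0(\rho)$ and $s=\rho/(1+2\rho)$. Then $\varphi(Q)\le\mathbb E_Q\lambda_\rho$ for all $Q$, and $\sum_yW(y|x)e^{-s\lambda_\rho(x,y)}=e^{-E_0(\rho)/(1+2\rho)}$ for all $x$.*

The proof is in the Appendix.

Let $C_\infty=\lim_{\rho\to\infty}C_\rho$. For $R>C_\infty$ the supremum in (3) is attained. Hence $E_*$ is finite and convex, and thus continuous, on $(C_\infty,\infty)$. The *critical rate* $R_{\rm cr}$ is the infimum of the rates $R>C_\infty$ at which some maximizer satisfies $\rho\le1$. Maximizers do not increase with $R$, so all of them lie in $[0,1]$ when $R>R_{\rm cr}$. Also $R_{\rm cr}\le C_1$.

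## III. A Block-Markov Scheme with Feedback

### A. The Achievable Exponent

Suppose that $P'$ is a distribution on $\mathcal X$ with $P'W=q_\rho$. For $(X,Y)\sim P'\times W$, put
$$
\iota'(x,y)=\log\frac{q_\rho(y)}{P'(x)^2W(y|x)},\qquad u(y)=\mathbb E[\iota'(X,Y)\,|\,Y=y].
$$
We call $\rho\in(0,1]$ *admissible* if such a $P'$ exists and satisfies
$$
\sum_yq_\rho(y)\,e^{-\rho u(y)}\le e^{-E_0(\rho)}. \tag{6}
$$

**Theorem 1.** *If $\rho$ is admissible, then $E_{\rm fb}(R)\ge E_0(\rho)-\rho R$ for all $R>0$. This remains true with $\liminf$ in Definition 2.*

### B. Remarks on the Achievable Exponent

1. With an i.i.d. input $P$, Lemma 3 below gives the per-letter factor $\Lambda(\rho,P,PW)$. Theorem 1 achieves $\Lambda(\rho,P_\rho,q_\rho)$, although $q_\rho$ need not equal $P_\rho W$. Feedback thus decouples the two arguments of $\Lambda$.
2. The scheme keeps a branch of the superposition on the input $P'$, and this branch supplies the record distribution $q_\rho$. The parts of it that would contribute too much error are diverted to $P_\rho$. They can be recognized only by comparing inputs with records, and this is where feedback is needed.

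### C. Proof of Theorem 1

We begin with a bound for an arbitrary causal kernel $w(\mathbf x\|\mathbf y)=\prod_tw_t(x_t|x^{t-1},y^{t-1})$. Let $p(\mathbf y)=\sum_{\mathbf x}w(\mathbf x\|\mathbf y)W^n(\mathbf y|\mathbf x)$.

**Lemma 3.** *There is an $(n,M)$ feedback code whose error probability satisfies, for all $\rho\in(0,1]$,*
$$
\varepsilon\le8M^\rho\sum_{\mathbf y:\,p(\mathbf y)>0}\ \sum_{\mathbf x}w(\mathbf x\|\mathbf y)^{1+2\rho}\,W^n(\mathbf y|\mathbf x)^{1+\rho}\,p(\mathbf y)^{-\rho}. \tag{7}
$$

*Proof.* The receiver keeps a register $S_k$ for each message $k$. Before use $t$ it knows $y^{t-1}$, and for every $k$ it applies the isometry
$$
|x^{t-1}\rangle_{S_k}\mapsto\sum_{x_t}\sqrt{w_t(x_t|x^{t-1},y^{t-1})}\;|x^t\rangle_{S_k}|x_t\rangle_{A_{k,t}} .
$$
It sends all the systems $A_{k,t}$ back. The sender puts $A_{m,t}$ into the channel and keeps the others.

The record equals $\mathbf y$ with probability $p(\mathbf y)$. Fix $\mathbf y$, and write $w(\mathbf x)=w(\mathbf x\|\mathbf y)$ and $\pi(\mathbf x)=w(\mathbf x)W^n(\mathbf y|\mathbf x)/p(\mathbf y)$. The register $S_m$ and the quantum outputs $B$ are in the pure state $\sum_{\mathbf x}\sqrt{\pi(\mathbf x)}|\mathbf x\rangle|\mathbf x\rangle$. Every other $S_k$ is independent of them and has state $\operatorname{diag}(w)$.

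Let $\mathcal G=\{\mathbf x:M\pi(\mathbf x)w(\mathbf x)\le1\}$. If $\pi(\mathcal G)<1/2$, the conditional error probability is trivially at most $2\pi(\mathcal G^c)$. Otherwise let $\Pi_k$ project $S_kB$ onto the vector $\sum_{\mathbf x\in\mathcal G}\sqrt{\pi(\mathbf x)}|\mathbf x\rangle|\mathbf x\rangle$. The projector $\Pi_m$ accepts with probability $\pi(\mathcal G)$. For $k\ne m$, the state of $S_kB$ is $\operatorname{diag}(w)\otimes\operatorname{diag}(\pi)$, so $\Pi_k$ accepts with probability
$$
\frac1{\pi(\mathcal G)}\sum_{\mathcal G}\pi^2w\le2\sum_{\mathcal G}\pi^2w .
$$
The Hayashi–Nagaoka inequality [27] states that $1-(S+T)^{-1/2}S(S+T)^{-1/2}\le2(1-S)+4T$ whenever $0\le S\le1$ and $T\ge0$. So the square-root measurement built from the $\Pi_k$ errs with probability at most $2\pi(\mathcal G^c)+8M\sum_{\mathcal G}\pi^2w$.

In both cases the conditional error probability is at most
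$$
8\sum_{\mathbf x}\pi\min\{1,M\pi w\}\le8M^\rho\sum_{\mathbf x}\pi^{1+\rho}w^\rho .
$$
Averaging over $\mathbf y$ gives (7). ∎

**Choice of the kernel.** Fix $\delta>0$ and an integer $b$. Use $b$ blocks of length $\ell$, with $n=b\ell$. Other blocklengths are handled by leaving fewer than $b$ uses idle. A block *passes* if
$$
\sum_{t\in\text{block}}\iota'(x_t,y_t)\ge\sum_{t\in\text{block}}u(y_t)-\ell\delta ,
$$
which is a condition on its joint type. The kernel is i.i.d. $P'$ up to and including the first block that does not pass. After that block it is i.i.d. $P_\rho$.

**The record distribution.** Under $P'\times W$, condition on any record of one block. The terms $\iota'(X_t,y_t)$ are then independent and bounded, with means $u(y_t)$. By Chebyshev's inequality the block passes with probability at least $1/2$ for large $\ell$, uniformly in the record. Keeping only those $\mathbf x$ for which all blocks pass, we get
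$$
p(\mathbf y)\ge2^{-b}\prod_tq_\rho(y_t)\qquad\text{for every }\mathbf y. \tag{8}
$$

**The error probability.** Substitute (8) into (7), and split the sum according to the first block that does not pass, if there is one. Each of the $b+1$ resulting sums factors over the blocks.

- A passing block under $P'$ contributes $\sum_{\rm pass}\prod_tP'(x_t)W(y_t|x_t)e^{-\rho\iota'(x_t,y_t)}$. This is at most $e^{\ell\delta}\big(\sum_yq_\rho(y)e^{-\rho u(y)}\big)^\ell$, and hence at most $e^{\ell(\delta-E_0(\rho))}$ by (6).
- The first block that does not pass contributes at most $\kappa^\ell e^{-\ell E_0(\rho)}$, where $\kappa=\max\{1,\,e^{E_0(\rho)}\Lambda(\rho,P',q_\rho)\}$.
- Each later block contributes $e^{-\ell E_0(\rho)}$, by Lemma 2(3).

Therefore
$$
\varepsilon\le8(b+1)2^bM^\rho\,\kappa^{\ell}\,e^{n(\delta-E_0(\rho))},
$$
and the exponent is at least $E_0(\rho)-\rho R-\delta-(\log\kappa)/b$. Let $\delta\to0$ and $b\to\infty$. ∎

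## IV. An Upper Bound with Feedback

### A. The Upper Bound

**Theorem 2.** *For every $W$ and every $R>C_\infty$, we have $E_{\rm fb}(R)\le E_*(R)$.*

### B. Remarks on the Upper Bound

1. The code may interfere different input sequences, so there is no classical input history to condition on. We let the dummy channel $V$ act on the bra side only. In one use this gives the map $\omega\mapsto\sum_yK_y\omega F_y\otimes|y\rangle\langle y|$, where $F_y=\sum_xV(y|x)W(y|x)^{-1/2}|x\rangle\langle x|$. This map need not be positive, but it preserves the trace.
2. We allow $V$ to depend on the past through a counter of joint types. The counter is updated injectively and has polynomially many values, so this dependence costs only a polynomial factor.

### C. Proof of Theorem 2

**Branches of a code.** Purify the initial state and all operations, with each party keeping its own ancillas. Let $U_t$ be the isometry, depending on $m$, that acts between uses $t-1$ and $t$. Let $L_{x,y}=|x,y\rangle\langle x|$ map the channel input to the two outputs. Then $L_{x,y}^\dagger L_{x',y}=\mathbf 1\{x=x'\}\,\Pi_x$, where $\Pi_x=|x\rangle\langle x|$. With $\psi_0$ the initial state, define
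$$
\Psi_m(\mathbf x,\mathbf y)=L_{x_n,y_n}U_n\cdots L_{x_1,y_1}U_1\psi_0,\qquad
\Phi_m(\mathbf y)=\sum_{\mathbf x}\sqrt{W^n(\mathbf y|\mathbf x)}\,\Psi_m(\mathbf x,\mathbf y).
$$
The final state under message $m$ is $\sum_{\mathbf y}|\Phi_m(\mathbf y)\rangle\langle\Phi_m(\mathbf y)|$. The record has distribution $p_m(\mathbf y)=\|\Phi_m(\mathbf y)\|^2$. The error probability under $m$ is $\varepsilon_m=\sum_{\mathbf y}\|(1-T_m)^{1/2}\Phi_m(\mathbf y)\|^2$, and $\varepsilon$ is its average.

For a function $f\ge0$, put
$$
\Theta_m(\mathbf y)=\sum_{\mathbf x}f(\mathbf x,\mathbf y)\Psi_m(\mathbf x,\mathbf y),\qquad
\beta_m=\sum_{\mathbf y}\|T_m^{1/2}\Theta_m(\mathbf y)\|^2 ,
$$
and let $\mathcal Y_f=\{\mathbf y:f(\cdot,\mathbf y)\not\equiv0\}$.

**Lemma 4.** *For every feedback code and every $f\ge0$,*
$$
\Big|\sum_{\mathbf y}\langle\Theta_m(\mathbf y),\Phi_m(\mathbf y)\rangle\Big|\le\Big(\varepsilon_m\sum_{\mathbf y}\|\Theta_m(\mathbf y)\|^2\Big)^{1/2}+\big(p_m(\mathcal Y_f)\,\beta_m\big)^{1/2}, \tag{9}
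$$
$$
\sum_m\beta_m\le\sum_{\mathbf y}\Big(\sum_{\mathbf x}f(\mathbf x,\mathbf y)\Big)^2. \tag{10}
$$

*Proof.* For (9), insert $1=(1-T_m)+T_m$ and apply the Cauchy–Schwarz inequality to each part.

For (10), fix $(\mathbf x,\mathbf y)$ and replace use $t$ by the constant channel with output $|x_t,y_t\rangle$. The receiver's final state is then independent of $m$. The constant channel has Kraus operators $|x_t,y_t\rangle\langle a|$, $a\in\mathcal X$, and one of these is $L_{x_t,y_t}$. So the global final state dominates $|\Psi_m(\mathbf x,\mathbf y)\rangle\langle\Psi_m(\mathbf x,\mathbf y)|$. It follows that
$$
\sum_m\|T_m^{1/2}\Psi_m(\mathbf x,\mathbf y)\|^2\le1 .
$$
The triangle inequality in the direct sum over $m$ now gives $\sum_m\|T_m^{1/2}\Theta_m(\mathbf y)\|^2\le(\sum_{\mathbf x}f(\mathbf x,\mathbf y))^2$. Summing over $\mathbf y$ gives (10). ∎

**The dummy channel.** Fix $R'\in(C_\infty,R)$, and put
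$$
E=E_*(R'),\qquad\varphi_0=R'-2E,\qquad\kappa=\max_Q|\varphi(Q)-\varphi_0| .
$$
Choose $b$ so large that $\delta:=(1+\kappa^2)/\sqrt b<(R-R')/3$. After appending fewer than $b$ idle uses, we have $n=b\ell$ and $M\ge e^{(n-b)R}$.

A *counter* $c$ lists, for each block, how often each pair $(x,y)$ has occurred so far. It takes at most $N=(\ell+1)^{b|\mathcal X||\mathcal Y|}$ values. Observing $(x,y)$ at time $t$ adds a unit vector $e_t(x,y)$ to it. A final counter determines the block types $Q^{(1)},\dots,Q^{(b)}$. Define
$$
\Delta_j=\ell\big(\varphi(Q^{(j)})-\varphi_0\big),\qquad S_j=\sum_{i\le j}\Delta_i,\qquad
\gamma(S)=-\frac1\eta\log\big(1+e^{\eta S/2}\big),\qquad\eta=\frac1{\ell\sqrt b}.
$$
Then $\gamma(S)\le\min\{0,-S/2\}$, $\ \gamma'\in(-\frac12,0)$ and $\gamma''\ge-\eta/16$.

Define positive functions of the counter by backward recursion:
$$
h_n(c)=e^{\gamma(S_b)},\qquad h_{t-1}(c)=\min_x\sum_yW(y|x)\,h_t\big(c+e_t(x,y)\big). \tag{11}
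$$
Write $h_0$ for the value at the initial counter. The dummy channel is the Doob transform
$$
V_t(y|x,c)=\frac{W(y|x)\,h_t(c+e_t(x,y))}{\sum_{y'}W(y'|x)\,h_t(c+e_t(x,y'))}.
$$
We apply Lemma 4 with
$$
f(\mathbf x,\mathbf y)=\prod_t\frac{V_t(y_t|x_t,c_{t-1})}{\sqrt{W(y_t|x_t)}},
$$
where $c_t$ is the counter of $(x^t,y^t)$. Four estimates are needed.

**(i) The inner product equals one.** Fix $m$. Let $\Phi_t(y^t)$ and $\Theta_t(y^t)$ be the analogues of $\Phi_m$ and $\Theta_m$ after $t$ uses. Let $\Theta_t(y^t,c)$ be the part of $\Theta_t(y^t)$ that comes from sequences $x^t$ with counter $c$. Then
$$
\Theta_t(y^t,c')=\sum_{(x,c):\,c+e_t(x,y_t)=c'}\frac{V_t(y_t|x,c)}{\sqrt{W(y_t|x)}}\,L_{x,y_t}U_t\,\Theta_{t-1}(y^{t-1},c), \tag{12}
$$
and $\Phi_t(y^t)=\sum_x\sqrt{W(y_t|x)}\,L_{x,y_t}U_t\Phi_{t-1}(y^{t-1})$. Hence
$$
\sum_{y_t}\langle\Theta_t(y^t),\Phi_t(y^t)\rangle=\sum_{c,x,y_t}V_t(y_t|x,c)\,\big\langle U_t\Theta_{t-1}(y^{t-1},c),\,\Pi_xU_t\Phi_{t-1}(y^{t-1})\big\rangle .
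$$
Summing over $y_t$, then $x$, then $c$ gives $\langle\Theta_{t-1}(y^{t-1}),\Phi_{t-1}(y^{t-1})\rangle$. By induction, the left side of (9) equals $1$.

**(ii) The norm of $\Theta_m$.** In (12), each $x$ occurs with at most one $c$, and terms with different $x$ are orthogonal. By (11),
$$
\sum_y\frac{V_t(y|x,c)^2}{W(y|x)\,h_t(c+e_t(x,y))}=\frac1{\sum_yW(y|x)\,h_t(c+e_t(x,y))}\le\frac1{h_{t-1}(c)} .
$$
So $\sum_{y^t,c}\|\Theta_t(y^t,c)\|^2/h_t(c)$ is nonincreasing in $t$, and it starts at $1/h_0$. Since $h_n\le1$, the Cauchy–Schwarz inequality over $c$ gives
$$
\sum_{\mathbf y}\|\Theta_m(\mathbf y)\|^2\le N/h_0 . \tag{13}
$$

**(iii) The sum of the $\beta_m$.** By (11), $V_t/W\le h_t(c_t)/h_{t-1}(c_{t-1})$. Telescoping gives $f\le\sqrt{W^n}\,e^{-S_b/2}/h_0$. For a fixed final counter, Lemma 1(3) applied to each block gives
$$
\sum_{\mathbf y}\Big(\sum_{\mathbf x:\,c_n=c}\sqrt{W^n(\mathbf y|\mathbf x)}\Big)^2\le e^{S_b+n\varphi_0}.
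$$
By (10) and the triangle inequality over $c$,
$$
\sum_m\beta_m\le N^2e^{n\varphi_0}/h_0^2 . \tag{14}
$$

**(iv) A lower bound on $h_0$.** Consider the classical process in which $X_t$ is a minimizer in (11) and $Y_t\sim W(\cdot|X_t)$. For this process, $h_0=\mathbb E\,e^{\gamma(S_b)}$.

Condition on the first $j-1$ blocks. Let $s=-\gamma'(S_{j-1})\in(0,\frac12)$, and define $\rho>0$ by $s=\rho/(1+2\rho)$. By Lemma 2(5), $\Delta_j$ is at most the sum of $\lambda_\rho(X_t,Y_t)-\varphi_0$ over block $j$. The identity in Lemma 2(5) holds for every input symbol, so we may apply it letter by letter:
$$
\mathbb E\big[e^{-s\Delta_j}\,\big|\,\text{past}\big]\ge\exp\Big(-\ell\,\frac{E_0(\rho)-\rho\varphi_0}{1+2\rho}\Big)\ge e^{-\ell E}.
$$
The last step uses $E_0(\rho)-\rho R'\le E$. Since $|\Delta_j|\le\kappa\ell$, Taylor's theorem gives
$$
\gamma(S_j)\ge\gamma(S_{j-1})-s\Delta_j-\eta\kappa^2\ell^2/32 .
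$$
Iterating over the blocks from $\gamma(0)=-(\log2)/\eta$ yields
$$
h_0\ge\exp\Big(-nE-\frac{b\eta\kappa^2\ell^2}{32}-\frac{\log2}\eta\Big)\ge e^{-n(E+\delta)}. \tag{15}
$$

**Conclusion of the proof.** Average (9) over $m$, and use Jensen's inequality together with (i) and (13)–(15). This gives
$$
1\le\big(\varepsilon N\,e^{n(E+\delta)}\big)^{1/2}+N\big(e^{n(R'+2\delta)}/M\big)^{1/2}.
$$
The last term tends to zero, because $N$ is polynomial in $n$ and $R'+2\delta<R$. Hence $E_{\rm fb}(R)\le E_*(R')+\delta$. Let $b\to\infty$ and then $R'\uparrow R$. ∎

## V. A Smaller Upper Bound without Feedback

### A. The Strict Inequality

**Theorem 3.** *Let $C_\infty<R<C$. Suppose that the supremum in (3) has a unique maximizer $\rho$, and that $P_\rho W\ne q_\rho$. Then $E_{\rm ea}(R)<E_*(R)$.*

### B. Remarks on the Strict Inequality

1. Without feedback, the sender's state fixes a distribution on input sequences before any record is produced. To reach $E_*(R)$, this distribution must concentrate on types near $P_\rho$. It must also make records of type $q_\rho$ likely. The proof shows that these demands conflict.
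2. The argument uses compactness and does not estimate the size of the gap.

### C. Proof of Theorem 3

Write $E=E_*(R)$. Since $R<C$, both $E$ and $\rho$ are positive, so $E_0'(\rho)=R$. By Lemma 2(3),
$$
r(Q_\rho)=R,\qquad d(Q_\rho)=E. \tag{16}
$$

**Lemma 5.** *If $P\ne P_\rho$, there is a $V$ with $d(P\times V)<E$ and $r(P\times V)<R$.*

*Proof.* Both functions are convex in $V$. By the minimax theorem it suffices to show that
$$
\min_V\{(1-\theta)(d-E)+\theta(r-R)\}<0\qquad\text{for every }\theta\in[0,1].
$$
For $\theta=0$, take $V=W$. For $0<\theta<1$, put $\rho'=\theta/(1-\theta)$ and take $V=V_{\rho'}$. Lemma 2(4) gives
$$
(d-E)+\rho'(r-R)\le\big[E_0(\rho')-\rho'R-E\big]-\rho'D(P\|P_{\rho'}).
$$
If $\rho'\ne\rho$, the bracket is negative. If $\rho'=\rho$, the bracket is zero and the divergence is positive. For $\theta=1$, Lemma 2(4) gives $r(P\times V_{\rho'})\le C_{\rho'}$, which is less than $R$ for large $\rho'$. ∎

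**A bound for each joint type.** In an entanglement-assisted code we may absorb the receiver's operations into its POVM, and let the sender prepare all $n$ inputs at once. Then $\Psi_m(\mathbf x,\mathbf y)=|\mathbf x,\mathbf y\rangle\otimes\chi_m(\mathbf x)$ for some vectors $\chi_m(\mathbf x)$. The numbers $w_m(\mathbf x)=\|\chi_m(\mathbf x)\|^2$ form a probability distribution, and $p_m=w_mW^n$.

Let $Q$ be a joint type with marginals $P$ and $\nu$. For $\mathbf x\in\mathcal T_P$, let $V(\cdot|\mathbf x)$ be uniform on the shell in Lemma 1(1), and let $V(\cdot|\mathbf x)=0$ for other $\mathbf x$. Then $V/W^n\le e^{nd(Q)+o(n)}$. Apply Lemma 4 with $f=V/\sqrt{W^n}$, and write $\beta_m(Q)$ for $\beta_m$. By orthogonality and Lemma 1(3),
$$
\sum_{\mathbf y}\langle\Theta_m,\Phi_m\rangle=w_m(\mathcal T_P),\qquad
\sum_{\mathbf y}\|\Theta_m\|^2\le w_m(\mathcal T_P)\,e^{nd(Q)+o(n)},\qquad
\sum_m\beta_m(Q)\le e^{nr(Q)+o(n)} .
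$$
Apply Markov's inequality to $\varepsilon_m$ and to $\sum_Qe^{-nr(Q)}\beta_m(Q)$. It provides one message $m$ with $\varepsilon_m\le3\varepsilon$ and with $\beta_m(Q)\le e^{n(r(Q)-R)+o(n)}$ for all $Q$. Dropping the subscript $m$, we obtain from (9) that
$$
w(\mathcal T_P)\le\big(\varepsilon\,w(\mathcal T_P)\,e^{nd(Q)+o(n)}\big)^{1/2}+\big(p(\mathcal T_\nu)\,e^{n(r(Q)-R)+o(n)}\big)^{1/2} \tag{17}
$$
for every joint type $Q$.

**The contradiction.** Suppose that $E_{\rm ea}(R)\ge E$. Along a subsequence of blocklengths there are then codes with $\varepsilon\le e^{-nE+o(n)}$. All limits below are taken along this subsequence. Call a sequence of types $P_n$ *heavy* if $w(\mathcal T_{P_n})=e^{-o(n)}$. The most likely types form a heavy sequence.

*Every heavy sequence converges to $P_\rho$.* Otherwise a further subsequence converges to some $P\ne P_\rho$. Take $V$ from Lemma 5, and take joint types $Q_n\to P\times V$ with first marginal $P_n$. Both terms on the right of (17) then decay exponentially, while the left side does not.

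Now fix a heavy sequence $P_n$. Let $Q_n$ be a joint type with first marginal $P_n$ that lies within $O(1/n)$ of $P_n\times((1-\theta_n)V_\rho+\theta_nW)$. By convexity and (16),
$$
d(Q_n)\le(1-\theta_n)E+o(1),
$$
where the $o(1)$ term does not depend on $\theta_n$. Let $\theta_n\to0$ so slowly that the first term on the right of (17) is at most $w(\mathcal T_{P_n})/2$.

Then $Q_n\to Q_\rho$. So $r(Q_n)\to R$, and the second marginal $\nu_n$ tends to $q_\rho$. Inequality (17) now forces $p(\mathcal T_{\nu_n})=e^{-o(n)}$. On the other hand, Lemma 1(2) gives
$$
p(\mathcal T_{\nu_n})\le e^{o(n)}\max_{P'}\,w(\mathcal T_{P'})\,e^{-nD(\nu_n\|P'W)} .
$$
The maximizing types $P_n'$ are therefore heavy and satisfy $D(\nu_n\|P_n'W)\to0$. The first fact gives $P_n'\to P_\rho$, and the second gives $P_n'W\to q_\rho$. Hence $P_\rho W=q_\rho$, contrary to the hypothesis. ∎

## VI. The Reliability Function near Capacity

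### A. The Main Theorem

**Theorem 4.** *Let $(X,Y)\sim P_0\times W$. Suppose that $W$ has rank $|\mathcal Y|$ and that $\mathbb E[\iota_0(X,Y)|Y]$ is not constant. Then there is an $R_0<C$ such that*
$$
E_{\rm ea}(R)<E_{\rm fb}(R)=E_*(R)\qquad\text{for all }R\in(R_0,C).
$$

### B. Remarks on the Main Theorem

1. Both hypotheses involve only $W$ and the capacity-achieving distribution $P_0$. The second fails when $W$ is a binary symmetric channel. In that case $P_\rho W=q_\rho$, and there is nothing to decouple.
2. No upper bound that is tight for entanglement-assisted codes near capacity can hold for feedback codes on all channels. In this sense the theorem of [4], [5] does not extend to general quantum channels.

### C. Proof of Theorem 4

We first show that $\mathbb E\operatorname{Var}(\iota_0|Y)>0$. Otherwise $\iota_0=v(Y)$ almost surely for some function $v$. Lemma 2(2) then gives $\sum_yW(y|x)(v(y)-C)=0$ for all $x$. The rank condition forces $v\equiv C$, contrary to the second hypothesis.

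Next we check three properties for all small $\rho>0$.

*The two record distributions differ.* By (5) and Lemma 2,
$$
q_\rho(y)-P_\rho W(y)=\sum_xP_\rho(x)W(y|x)\big(e^{E_0(\rho)-\rho\iota_\rho(x,y)}-1\big)=\rho\,q_0(y)\big(C-\mathbb E[\iota_0|Y=y]\big)+O(\rho^2).
$$
So $P_\rho W\ne q_\rho$.

*The order $\rho$ is admissible.* By the rank condition there is a matrix $W^+$ with $W^+W=1$. Put $P'=P_\rho+(q_\rho-P_\rho W)W^+$. Then $P'W=q_\rho$, so the entries of $P'$ sum to one. Also $P'=P_\rho+O(\rho)$, so they are positive.

The gradient of $\Lambda(\rho,\cdot,q_\rho)$ at $P_\rho$ is a constant vector, by Lemma 2(3). Its second derivatives near $P_\rho$ are $O(\rho)$. Taking expectations under $P'\times W$, we thus have
$$
\mathbb E\,e^{-\rho\iota'}=\Lambda(\rho,P',q_\rho)=e^{-E_0(\rho)}+O(\rho^3).
$$
The variables $\iota'$ and $u(Y)$ are uniformly bounded and have the same mean. Expanding both exponentials gives
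$$
\mathbb E\,e^{-\rho u(Y)}=e^{-E_0(\rho)}-\frac{\rho^2}2\,\mathbb E\operatorname{Var}(\iota'|Y)+O(\rho^3).
$$
As $\rho\to0$, $\mathbb E\operatorname{Var}(\iota'|Y)$ tends to the positive number $\mathbb E\operatorname{Var}(\iota_0|Y)$. So (6) holds.

*The function $E_0$ is strictly concave.* This holds near zero because $E_0''(0)=-\operatorname{Var}\iota_0<0$.

Choose $\rho_0\in(0,1]$ so that all three properties hold on $(0,\rho_0]$, and put $R_0=C_{\rho_0}$. Strict concavity gives $R_0<C$. For $R\in(R_0,C)$, the function $\rho(C_\rho-R)$ is positive for small $\rho>0$ and negative for $\rho\ge\rho_0$. It therefore has a unique maximizer, which lies in $(0,\rho_0)$. Theorems 1, 2 and 3 complete the proof. ∎

## VII. Evaluation for Heralded Amplitude Damping

Let $\mathcal X=\mathcal Y=\{0,1\}$, and let $Z_p$ be the matrix with $Z_p(1|0)=0$ and $Z_p(1|1)=p$, where $0<p<1$. The Kraus operators in (1) are
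$$
K_0=|0\rangle\langle0|+\sqrt{1-p}\,|1\rangle\langle1|,\qquad K_1=\sqrt p\,|1\rangle\langle1| .
$$
Up to a bit flip by the receiver when $y=1$, this is the amplitude damping channel in which the receiver is told whether a decay occurred. For $\rho>0$, formula (3) becomes
$$
C_\rho=2\log\max_{0<t<1}\Big\{\sqrt{1-t}+\big[(1-p)^{1+\rho}(1-t)^{-\rho}+p^{1+\rho}t^{-\rho}\big]^{-1/(2\rho)}\Big\}.
$$

**Corollary 1.** *For every $p\in(0,1)$, the channel $\mathcal N_{Z_p}$ satisfies (4) on an interval $(R_0,C)$.*

*Proof.* The matrix $Z_p$ has rank two. Suppose that $\mathbb E[\iota_0|Y]$ is constant, and hence equal to $C$. Then the array $P_0(x)Z_p(y|x)(\iota_0(x,y)-C)$ has zero row sums and zero column sums. It is supported on $(0,0)$, $(1,0)$ and $(1,1)$, so it vanishes.

In particular $\iota_0(1,0)=\iota_0(1,1)$, which means that $q_0(1)=p$. Since $q_0=P_0Z_p$, this gives $P_0(1)=1$. But $P_0$ has full support. So Theorem 4 applies. ∎

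Condition (6) can fail at larger $\rho$. For $p=1/2$ and $\rho=1$, its two sides are about $0.40$ and $0.32$. Placing symmetric monitored channels in parallel removes this restriction.

**Corollary 2.** *Let $B$ be the binary symmetric channel with crossover probability $1/4$. Let $W=Z_p\otimes B^{\otimes k}$, with $k$ sufficiently large depending on $p$. Then $R_{\rm cr}<C$, and (4) holds for all $R\in(R_{\rm cr},C)$.*

*Proof.* For a product matrix, the product of the individual maximizers satisfies the fixed-point equation in Lemma 2(1). So $q_\rho$ and $P_\rho$ are products, and $E_0$ is additive. If $P'$ is a product as well, then the slack in (6),
$$
\sigma(\rho)=-\log\sum_yq_\rho(y)e^{-\rho u(y)}-E_0(\rho),
$$
is also additive.

For $Z_p$, write $t=q_\rho(1)=P_\rho(1)V_\rho(1|1)$. By (5), $V_\rho(1|1)-p$ has the same sign as $p-t$ when $\rho>0$. If $t\ge p$, we would get $t\le P_\rho(1)\,p<p$. Hence $t<p$, and this also holds at $\rho=0$. For $\rho>0$ it follows that $t>P_\rho(1)\,p$, so $P_\rho Z_p\ne q_\rho$.

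The choice $P'(1)=t/p\in(0,1)$ satisfies $P'Z_p=q_\rho$. It is smooth in $\rho$ and equals $P_0$ at $\rho=0$. So the slack of $Z_p$ is smooth on $[0,1]$, with $\sigma(0)=\sigma'(0)=0$. It is therefore at least $-c_1\rho^2$ for some constant $c_1$.

For $B$, the distributions $P_\rho$ and $q_\rho$ are uniform, and we take $P'$ uniform too. Then $\iota'=\log(2/B(y|x))$ is not constant, $u\equiv\mathbb E\iota'$, and $E_0(\rho)=-\log\mathbb E\,e^{-\rho\iota'}$. Hence $E_0''\le-c_2<0$ on $[0,1]$, and the slack of $B$ is at least $c_2\rho^2/2$.

For large $k$, every $\rho\in(0,1]$ is thus admissible for $W$, and $E_0$ is strictly concave on $[0,1]$. In particular $R_{\rm cr}\le C_1<C$. For $R\in(R_{\rm cr},C)$ the maximizer in (3) is unique and lies in $(0,1]$. The $Z_p$ component gives $P_\rho W\ne q_\rho$. Theorems 1, 2 and 3 apply. ∎

## VIII. Conclusion and Future Work

Feedback leaves the entanglement-assisted capacity and the strong converse exponent unchanged. We have shown that it can nevertheless raise the reliability function at rates arbitrarily close to capacity. For the channels considered here we have also found the resulting exponent exactly. Several questions remain open.

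1. We have not determined $E_{\rm ea}(R)$ for these channels, or the size of the gap in (4).
2. When the maximizing $\rho$ is not admissible, we do not know whether Theorem 2 is tight. A scheme with more than two input distributions may enlarge the range covered by Theorem 1.
3. Our one-sided change of measure uses the fact that the Kraus operators in (1) are diagonal. An extension to arbitrary channels might identify those for which feedback helps.

## Appendix: Proof of Lemma 2

*Item 1.* The quantity $\mu_x(\rho,q)$ is the power mean of order $-\rho$ of the numbers $q(y)/W(y|x)$, with weights $W(y|x)$. It is continuous, nondecreasing and homogeneous of degree one in $q$. It vanishes exactly when $q$ has a zero on the support of $W_x$.

Suppose that $q$ has a zero, and mix it with the uniform distribution with weight $\eta$. Each $\mu_x$ is multiplied by at least $1-\eta$, and some $\mu_x$ rises from $0$ to at least $\eta/|\mathcal Y|$. The resulting gain in $G$ has order $\sqrt\eta$ and exceeds the $O(\eta)$ loss. So every maximizer has full support.

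For $q$ of full support, let $V(y|x)=W(y|x)\big(\mu_xW(y|x)/q(y)\big)^\rho$, which is stochastic. At $q=q_\rho$ it equals the matrix $V_\rho$ in (5). Differentiate along a direction $v$, and put $z=v/q$. Then
$$
(\log\mu_x)'=\mathbb E_{V_x}z,\qquad(\log\mu_x)''=-\mathbb E_{V_x}z^2-\rho\operatorname{Var}_{V_x}z .
$$
It follows that $(\sqrt{\mu_x})''\le-\frac14\sqrt{\mu_x}\,\mathbb E_{V_x}z^2$, so $G$ has a negative definite Hessian in $q$. The maximizer is therefore the unique interior stationary point on the simplex. With $P=\sqrt\mu/G$, we have $\partial G/\partial q(y)=G\cdot PV(y)/(2q(y))$. So stationarity is the equation $PV=q$.

*Item 2.* The function $G$ is smooth in $(\rho,q)$ for $q$ of full support, including at $\rho=0$. Smoothness of $q_\rho$ follows from the implicit function theorem. The Rényi divergence is nondecreasing in its order, so $C_\rho$ is nonincreasing. The Gibbs variational formula gives
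$$
C_0=\max_{P,q}\Big\{2H(P)-\sum_xP(x)D(W_x\|q)\Big\}=\max_P\{2H(P)-I(P,W)\}=C .
$$
Next, $\sum_yW(y|x)\iota_0(x,y)=-2\log P_0(x)-D(W_x\|q_0)=C_0$. Finally, stationarity in $q$ gives
$$
\frac{dC_\rho}{d\rho}\Big|_{\rho=0}=-\frac12\sum_xP_0(x)\operatorname{Var}_{W_x}\!\Big(\log\frac{W_x}{q_0}\Big)=-\frac12\operatorname{Var}\iota_0 ,
$$
and $E_0''(0)$ is twice this derivative.

*Item 4.* Under $P\times V_\rho$, (5) gives $d=E_0(\rho)-\rho\,\mathbb E\iota_\rho$. It also gives
$$
\mathbb E\iota_\rho=r+2D(P\|P_\rho)-D(PV_\rho\|P_\rho V_\rho)\ge r+D(P\|P_\rho), \tag{18}
$$
where the inequality is data processing. Combining the two proves item 4, with equality at $P=P_\rho$.

*Item 3.* At $(P_\rho,q_\rho)$, the summand of $\Lambda$ equals $e^{-E_0(\rho)}Q_\rho(x,y)$. The marginals of $Q_\rho$ are $P_\rho$ and $q_\rho$. Hence
$$
\Lambda=e^{-E_0(\rho)},\qquad\frac{\partial\Lambda}{\partial P(x)}=(1+2\rho)\Lambda,\qquad\frac{\partial\Lambda}{\partial q(y)}=-\rho\Lambda .
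$$
In the chain rule for $E_0'(\rho)$, only the explicit dependence on $\rho$ therefore contributes. This gives $E_0'(\rho)=\mathbb E_{Q_\rho}\iota_\rho$, which equals $r(Q_\rho)$ by (18). The last identity of item 3 is the equality case of item 4.

*Item 5.* Let $\pi_\rho(x|y)=Q_\rho(x,y)/q_\rho(y)$. Substituting (5) shows that
$$
\lambda_\rho(x,y)=-\log q_\rho(y)-2\log\pi_\rho(x|y)+\log W(y|x).
$$
Nonnegativity of relative entropy then gives $\varphi(Q)\le\mathbb E_Q\lambda_\rho$. Since $V_\rho$ is stochastic,
$$
\sum_yW(y|x)e^{-s\lambda_\rho(x,y)}=e^{2sE_0(\rho)}\sum_yW(y|x)e^{-\rho\iota_\rho(x,y)}=e^{-E_0(\rho)/(1+2\rho)}.\qquad∎
$$
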